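\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
\textbf{\LARGE Ramp and Plateau of the\\[4pt] Modular Spectral Form Factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the spectral form factor of the modular Hamiltonian in the Gaussian random $n$-qubit model with all Pauli strings. The initial pure state is arbitrary. We first solve, at finite size, the random states weighted by a power of their fidelity with the initial state. We then obtain the ramp, the plateau, and the crossover between them for every large subregion and every positive evolution time. For two regions of comparable dimension, we prove that the result is the GUE form factor integrated over the modular level density. GUE correlations therefore do not need late times or equilibration. The deviation from the random-state curve, which we give in closed form, is bounded by the initial entanglement entropy. Product and GHZ states follow this curve at every positive time, and their plateau begins at the modular time $2^{1+n/2}$. For one qubit of a random state, we prove that the averaged form factor has a single dip, whose time increases with the average entanglement entropy.
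\end{abstract}

\section{Introduction}
\label{sec:1}

A pure quantum state does not assign a pure state to each of its parts. A subregion is described by a density matrix, or equivalently by a modular Hamiltonian. The entanglement entropy is one number built from its levels. The correlations between the levels contain finer information about {\it Quantum Entanglement}.

In {\it Quantum Chaos}, level correlations are compared with random matrix theory \cite{BGS}. For a spectrum with level density $\varrho$ in the class of the Gaussian unitary ensemble (GUE), the spectral form factor at long times $\tau$ is expected to be $\int\min(\tau/2\pi,\varrho)$ \cite{BH,Cotler}. This expression contains a linear ramp and a plateau. It does not follow from sine-kernel universality, because the observable oscillates on the scale of the level spacing across the whole spectrum \cite{CES}. Rigorous results for the GUE and the Laguerre ensemble rest on exact identities \cite{BH,Forrester}. For $N\times N$ Wigner matrices, Ref.~\cite{CES} reaches $\tau\ll N^{5/11}$, while the plateau is at $\tau\sim N$.

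Chen and Ludwig found the ramp in the spectrum of a reduced density matrix \cite{CL}, and its development in time was studied in Refs.~\cite{CL,Chang}. Ma and Wu considered the modular Hamiltonian of one qubit in Gaussian random 2- and 3-qubit models \cite{MW}. They showed that the time of the first dip of a single state increases with the entanglement entropy. Their simulations suggested that, at late times, the subregion forgets the initial state and approaches GUE statistics.

The closest analytical result is due to Cao and Faulkner \cite{CF}. They derived the modular ramp of Haar random and equilibrated states from the replica trick. The dimension goes to infinity before the modular time does, so the plateau is outside this limit. A gravitational origin of the ramp was recently proposed in Ref.~\cite{WY}. For evolution by a GUE Hamiltonian, the average density matrix and purity are known exactly \cite{VZ,CG}, and Ref.~\cite{VZ} proposed a non-central Wishart approximation for the level density. To our knowledge, the modular form factor of the evolving state has not been derived.

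We derive it here without replicas and without a Wishart approximation. Our results are the following:
\begin{itemize}
\item We give an exact formula, for all dimensions and all modular times, for random states weighted by any power of the fidelity. The Haar ensemble is the simplest case.
\item We obtain the ramp and plateau of the evolving state, uniformly in the initial state and in the ratio of the two dimensions. For a bounded ratio, we prove the GUE formula at every positive time. This is the main result.
\item We bound the memory of the initial state by its entanglement entropy. A weakly entangled state follows the random-state curve at every positive time, while a maximally entangled state does not.
\item For one qubit of a Haar random state, we extend the monotonicity of the dip to the ensemble average. We also show that the monotonicity for single states fails in larger subregions.
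\end{itemize}

Sec.~\ref{sec:2} defines the model and contains the finite-size results. Sec.~\ref{sec:3} states and proves the result for large subregions. Sec.~\ref{sec:4} discusses its scope.

\section{Modular Hamiltonian}
\label{sec:2}

We divide $n$ qubits into regions $A$ and $B$ with dimensions $2\le N\le M$, and we set $D\equiv NM=2^n$. The Hamiltonian is
\begin{equation}
H\equiv\frac1D\sum_{j_1,\dots,j_n=0}^{3}g_{j_1\cdots j_n}\,\sigma_{j_1}\otimes\cdots\otimes\sigma_{j_n},
\label{H}
\end{equation}
with independent standard Gaussian couplings. We include the identity $\sigma_0$, whereas Ref.~\cite{MW} lists only $\sigma_x,\sigma_y,\sigma_z$ (see Sec.~\ref{sec:4}). The strings form an orthogonal basis of the Hermitian matrices. Hence $H$ is a GUE matrix with limiting spectrum $[-2,2]$.

The initial pure state $\psi_0$ has the reduced density matrix $\rho_0$, with eigenvalues $r_1\ge\dots\ge r_N$ and entropy $S_0$. Let $\rho_A$ be the reduced density matrix of $\psi(t)=e^{-iHt}\psi_0$, and let $\lambda_j$ be the eigenvalues of $H_{\rm mod}=-\ln\rho_A$. We study
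\begin{equation}
g_A(\tau,t)\equiv\frac{\av{|Z|^2}}{N^2},\qquad Z\equiv\sum_{j=1}^Ne^{-i\tau\lambda_j},
\end{equation}
where $\av{\cdot}$ is the average over the couplings and $\tau>0$ is the modular time.

The distribution of $\psi(t)$ is invariant under all unitaries that fix $\psi_0$. Therefore
\begin{equation}
\psi(t)=f\psi_0+\sqrt{1-|f|^2}\,\phi,\qquad f=\sum_{l=1}^Dc_le^{-iE_lt},
\label{dec}
\end{equation}
where $\phi$ is a uniform unit vector orthogonal to $\psi_0$ and is independent of $f$. The weights $c_l$ are uniform on the probability simplex and are independent of the energies $E_l$. For $t>0$, the overlap $f$ has a density in the plane, so $\rho_A$ has full rank almost surely. We denote by $\cG(f)$ the average of $|Z|^2$ over $\phi$. It depends only on $|f|$, and
\begin{equation}
N^2g_A=\av{\cG(f)},\qquad0\le\cG\le N^2 .
\end{equation}
We also define $F(t)\equiv|\av f|^2$. The mean GUE density converges to the semicircle in $L^1$ \cite{Mehta}. Hence $\av f\to J_1(2t)/t$ uniformly in $t$, where $J_1$ is the Bessel function.

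\subsection{Young Diagrams}

Let $K_k(\tau)$ be the average of $|Z|^2$ in the Haar ensemble weighted by $|f|^{2k}$, for $k=0,1,\dots$. Since $\phi$ remains uniform,
\begin{equation}
K_k=(D-1)\binom{D+k-1}{k}\int_0^1ds\,s^k(1-s)^{D-2}\,\cG(\sqrt s).
\end{equation}
These moments determine $\cG$, and we now compute all of them.

We write states as $N\times M$ matrices, with $X_0$ for $\psi_0$. A rescaling of $\rho_A$ changes only the phase of $Z$. We can therefore replace $\rho_A$ by $W=XX^\dagger$, where $X$ has standard complex Gaussian entries weighted by $|\Tr X_0^\dagger X|^{2k}/k!$. The spectrum of $W$ is unchanged by $X\to UXV$ for unitary $U$ and $V$.

We expand $(\Tr\,C)^k=\sum_Yd_Ys_Y(C)$. The sum is over Young diagrams with $k$ boxes and row lengths $Y_1\ge\dots\ge Y_N\ge0$. Here $s_Y$ is the Schur polynomial, and $d_Y$ is the number of standard tableaux. Schur orthogonality, first for $U$ and then for $V$, gives
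\begin{equation}
\int dU\,dV\,|\Tr(UXVX_0^\dagger)|^{2k}=\sum_Y\frac{d_Y^2\,s_Y(\rho_0)\,s_Y(W)}{s_Y(I_N)\,s_Y(I_M)} .
\end{equation}
This is the expansion used by James for non-central Wishart matrices \cite{James}. Every term is non-negative, so the spectrum is a mixture over $Y$. The weight of $Y$ is $s_Y(\rho_0)$ times a number independent of $\rho_0$. For an unnormalized $X_0$, the weights add up to $(\Tr\rho_0)^k$. The linear independence of the $s_Y$ then fixes
\begin{equation}
\mathrm{Prob}(Y)=d_Y\,s_Y(\rho_0).
\label{SW}
\end{equation}
Given $Y$, the eigenvalues $x_i$ of $W$ have the Wishart density multiplied by $s_Y(x)$. This is proportional to
\begin{equation}
\Delta(x)\,\det\big[x_i^{a_j-1}\big]\,e^{-\sum_ix_i},\qquad a_j\equiv Y_j+M+1-j,
\label{ens}
\end{equation}
where $\Delta$ is the Vandermonde determinant. The $a_j$ are distinct positive integers. Such ensembles also describe triangular random matrices \cite{Cheliotis}. We write $\av{\cdot}_Y$ for the average in Eq.~(\ref{ens}).

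\subsection{Spectral Form Factor}

By the Andr\'eief identity, the integral of Eq.~(\ref{ens}) is a constant times
\begin{equation}
\det\big[\Gamma(a_j+i-1)\big]=\Delta(a)\prod_j\Gamma(a_j).
\label{norm}
\end{equation}
This also holds for complex $a_j$ with positive real parts. Inserting $\sum_ix_i^s$ is the same as shifting one $a_j$ by $s$ and summing over $j$, as in the difference-operator method \cite{BG}. For $s=i\tau$, the shift of $a_j$ multiplies Eq.~(\ref{norm}) by
\begin{equation}
w_j\equiv\frac{\Gamma(a_j+i\tau)}{\Gamma(a_j)}\prod_{l\ne j}\frac{a_j-a_l+i\tau}{a_j-a_l}.
\end{equation}
For $|Z|^2$, we shift $a_j$ by $i\tau$ and $a_l$ by $-i\tau$. Each term with $j=l$ gives one. A term with $d=a_j-a_l\ne0$ gives $w_j\bar w_l\,d(d+2i\tau)/(d+i\tau)^2$. Hence we obtain the exact solution
\begin{equation}
\begin{split}
K_k(\tau)&=\sum_Yd_Ys_Y(\rho_0)\av{|Z|^2}_Y,\\
\av{|Z|^2}_Y&=N+\Big|\sum_jw_j\Big|^2+\tau^2\sum_{j,l}\frac{w_j\bar w_l}{(a_j-a_l+i\tau)^2}.
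\end{split}
\label{exact}
\end{equation}
The Haar ensemble corresponds to the empty diagram.

The double sum has large cancellations, so we rewrite it as a sum of positive terms. We set $h\equiv\tau/2$ and $z_j\equiv a_j+ih$, and we define
\begin{equation}
B(z)\equiv\prod_j\frac{z-z_j}{z-\bar z_j},\qquad
\Theta(z)\equiv\frac{\Gamma(z+ih)}{\Gamma(z-ih)}=\lim_{l\to\infty}l^{2ih}\prod_{m=0}^{l}\frac{z+m-ih}{z+m+ih}.
\label{BT}
\end{equation}
Both functions are analytic and bounded by one in the upper half-plane, and they have modulus one on the real line. The ratio $u\equiv\Theta/B$ has simple poles at $z_j$ with residues $i\tau w_j$. Therefore $u$ is a bounded analytic function plus
\begin{equation}
\sum_j\frac{i\tau w_j}{x-z_j}=\int_0^\infty d\xi\,e^{-i\xi x}\,v(\xi),\qquad v(\xi)\equiv-\tau\sum_jw_je^{i\xi z_j}.
\end{equation}
Let $\Pi_\pm$ project $L^2(\mathbb R)$ onto the subspaces $\mathcal H_\pm$ of positive and negative frequency. The analytic part of $u$ preserves $\mathcal H_+$. Hence $\Pi_-u\Pi_+$ is the Hankel operator with kernel $v(\xi+\xi')$, and its Hilbert--Schmidt norm is given by
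\begin{equation}
\|\Pi_-u\Pi_+\|_{\rm HS}^2=\int_0^\infty d\xi\,\xi|v(\xi)|^2=-\tau^2\sum_{j,l}\frac{w_j\bar w_l}{(a_j-a_l+i\tau)^2}.
\end{equation}
We can compute the same norm from the adjoint $\Pi_+\bar\Theta B\Pi_-$. The space $B\mathcal H_-$ is the orthogonal sum of $\mathcal H_-$ and $\mathcal H_+\ominus B\mathcal H_+$. The first part is annihilated by $\Pi_+\bar\Theta$. The second has the orthonormal Takenaka--Malmquist basis \cite{GMR}
\begin{equation}
e_j(x)=\frac{\sqrt{h/\pi}}{x-\bar z_j}\prod_{l<j}\frac{x-z_l}{x-\bar z_l},\qquad j=1,\dots,N .
\end{equation}
The squared norm is then $\sum_j\|\Pi_+\bar\Theta e_j\|^2$, and Eq.~(\ref{exact}) becomes
\begin{equation}
\av{|Z|^2}_Y=\Big|\sum_jw_j\Big|^2+\sum_{j=1}^N\|\Pi_-\Psi_j\|^2,\qquad\Psi_j\equiv\bar\Theta e_j .
\label{wave}
\end{equation}
Hence the connected form factor is the total negative-frequency weight of $N$ normalized wave packets.

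\subsection{First Dip}

For one qubit with modular gap $G$, a single state has the form factor $\cos^2(G\tau/2)$. Its first dip, at $\pi/G$, moves later as the entropy increases \cite{MW}. For the average over Haar random states, Eq.~(\ref{exact}) with $a=(M,M-1)$ gives
\begin{equation}
\frac{K_0}{4}=\frac12+\frac12\Big(1-\frac{2\tau^2}{m}\Big)\prod_{l\ge m}\Big(1+\frac{\tau^2}{l^2}\Big)^{-1},\qquad m\equiv M-1 .
\end{equation}
The product equals $|\Gamma(m+i\tau)/\Gamma(m)|^2$. The function $K_0$ decreases for $\tau^2\le m/2$. For $\tau^2>m/2$, its stationary points solve
\begin{equation}
\sum_{l\ge m}\frac{\tau^2-m/2}{l^2+\tau^2}=1 .
\end{equation}
The left side increases from zero to infinity with $\tau$, and it decreases with $m$. Hence there is exactly one dip, and its time increases strictly with $M$. The average entropy $\sum_{l=M+1}^{2M}1/l-1/(2M)$ \cite{Page} also increases strictly with $M$. The monotonic relation therefore survives the average.

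The relation for single states is special to one qubit. If $\rho_A$ is a product of two qubits with gaps $(G_1,G_2)$, the first dip is at $\pi/\max(G_1,G_2)$. For small $\epsilon>0$, the gaps $(G+\epsilon,0)$ give a larger entropy and an earlier dip than $(G,G)$. For a large subregion, the entropy enters through Eq.~(\ref{entropy}) below.

\section{Ramp and Plateau}
\label{sec:3}

With $h=\tau/2$, we define
\begin{equation}
P(x)\equiv\frac{h}{\pi(x^2+h^2)},\qquad p(x)\equiv\sum_{j=1}^NP(x-a_j),\qquad q(x)\equiv\sum_{m=0}^\infty P(x+m),
\end{equation}
and
\begin{equation}
R_k(\tau)\equiv\sum_{Y:\,k\ \rm boxes}d_Ys_Y(\rho_0)\int dx\,\min(p,q).
\label{Rk}
\end{equation}
For $\tau<2\sqrt D$, we set $\omega\equiv\sqrt{4D-\tau^2}$ and
\begin{equation}
\begin{split}
R_{\rm Haar}(\tau)\equiv{}&\frac{\tau}{2\pi}\ln\frac{M+N+\omega}{M+N-\omega}+\frac{M+N}{\pi}\arctan\frac\tau\omega\\
&-\frac{M-N}{\pi}\arctan\frac{(M+N)\tau}{(M-N)\omega}.
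\end{split}
\label{RH}
\end{equation}
The last term is absent for $M=N$. For $\tau\ge2\sqrt D$, we set $R_{\rm Haar}\equiv N$, which makes the function continuous.

\textbf{Main result.} {\it Fix $t_0>0$ and $0<\theta_1<\theta_2$. Let $N\to\infty$ with $t\ge t_0$ and $\theta_1\le\tau/\sqrt D\le\theta_2$.

(a) Uniformly in $M\ge N$, $\psi_0$, $t$, and $\tau$,
\begin{equation}
N^2g_A(\tau,t)=R_{k(t)}(\tau)+o(N),\qquad k(t)\equiv\Big\lfloor\frac{DF(t)}{1-F(t)}\Big\rfloor .
\label{maina}
\end{equation}
(b) With the same uniformity, for every integer $0\le J\le N$,
\begin{equation}
\Big|Ng_A-\frac{R_{\rm Haar}}N\Big|\le\frac{2J}N+c\,F(t)\sqrt{\frac MN}\sum_{j>J}r_j+o(1),
\label{mainb}
\end{equation}
where $c$ depends only on $t_0$ and $\theta_1$. In particular,
\begin{equation}
\Big|Ng_A-\frac{R_{\rm Haar}}N\Big|\le2c\,F(t)\sqrt{\frac MN}\,\frac{S_0}{\ln N}+o(1).
\label{entropy}
\end{equation}
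(c) Suppose that $N/M\to y>0$, $\tau/N\to\theta$, $F(t)\to F$, and that the eigenvalue distribution of $N\rho_0$ converges weakly to $\nu_0$. Then the levels $\lambda_j-\ln N$ have a limiting probability density $\varrho$, determined by Eq.~(\ref{DS}), and
\begin{equation}
Ng_A(\tau,t)\longrightarrow\int d\lambda\,\min\Big(\frac\theta{2\pi},\varrho(\lambda)\Big).
\label{mainc}
\end{equation}}

When $M/N$ is bounded, every sequence has a subsequence that satisfies the assumptions of (c). No regularity of the initial spectrum is required. Below, $\lesssim$ and $O(\cdot)$ hide constants that depend only on the fixed parameters.

\subsection{Fixed Diagram}

We first prove that every diagram with $k\lesssim D$ boxes satisfies
\begin{equation}
\av{|Z|^2}_Y=\int dx\,\min(p,q)+O(N^{4/5}).
\label{fixed}
\end{equation}
We write $P_j(x)\equiv P(x-a_j)$ and $\cA\equiv\sum_ja_j\le k+D$. We will use
\begin{equation}
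|P'|\le\frac Ph,\qquad p\le\frac N{\pi h},\qquad\frac1{q(x)}\lesssim1+\frac{\max(x,0)}h,\qquad\cA\lesssim h^2,\qquad N\lesssim h .
\label{elem}
\end{equation}
The third bound follows from $q(x)\ge\int_x^\infty P$ for $x\ge0$ and from $q(x)\ge q(x+1)$.

{\it Disconnected term.} Let $L\equiv5(\cA+h)$. We have $\sum_jw_j=-(2\pi\tau)^{-1}\oint u\,dz$ around the upper half-disc of radius $L$. On the arc, we apply $\ln(1+s)\le s$ to the squared modulus of each factor of $u$ and find
\begin{equation}
\ln|u|\le2h\,\Im z\,\bigg(\sum_j\frac1{|z-z_j|^2}-\sum_{m\ge0}\frac1{|z+m+ih|^2}\bigg)\le-\frac{h\,\Im z}L .
\end{equation}
Indeed, the first sum is at most $5/(16L)$, and the second is at least $5/(6L)$. The arc therefore contributes at most $\pi L/h$ to the integral.

On the real line, $u'=2\pi i(q-p)u$, which we write as
\begin{equation}
u=\frac{u'}{2\pi iq}+\frac pq\,u .
\end{equation}
We integrate the first term by parts. The function $1/q$ is monotonic on $[0,L]$, and its derivative is $O(1/h)$ on $[-L,0]$. This term therefore contributes $O(L/h)$. The second contributes at most $\int_{-L}^Lp/q\lesssim\cA/h+N\ln(2L/h)$. Since $L\lesssim h^2$,
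\begin{equation}
\Big|\sum_jw_j\Big|\lesssim1+\frac Nh\ln h\lesssim\ln N .
\label{disc}
\end{equation}

{\it Connected term.} The wave packets have the form $\Psi_j=\sqrt{P_j}\,e^{i\varphi_j}$, with
\begin{equation}
\frac{\varphi_j'}{2\pi}=\sum_{l<j}P_l+\frac{P_j}2-q .
\label{phase}
\end{equation}
Let $\alpha_j$ be the probability distribution of the frequency $\xi$ in $\Psi_j$. Let $\beta_j$ be the distribution of $\varphi_j'(x)$ when $x$ has density $P_j$. Their characteristic functions are
\begin{equation}
\hat\alpha_j(s)=\int dx\,\overline{\Psi_j(x)}\Psi_j(x+s),\qquad\hat\beta_j(s)=\int dx\,P_j\,e^{is\varphi_j'} .
\end{equation}
Replacing $\sqrt{P_j(x+s)}$ by $\sqrt{P_j(x)}$ costs at most $|s|/(2h)$. We also have $|\varphi_j''|\le2\pi(p+q)/h$, and $p+q$ changes by at most a factor $e$ over a distance $h$. For $|s|\le h$, linearizing the phase therefore costs $O(s^2/h)\int P_j(p+q)$. The convolution of two Lorentzians gives
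\begin{equation}
\int dx\,P_jq=\sum_{m\ge0}\frac{2h/\pi}{(a_j+m)^2+4h^2}\lesssim\frac h{a_j+h}\lesssim\frac hM\lesssim\frac Nh,
\end{equation}
where we used $a_j>M-N$. Together with $p\le N/(\pi h)$, this yields
\begin{equation}
|\hat\alpha_j(s)-\hat\beta_j(s)|\lesssim\frac{|s|}h+\frac{Ns^2}{h^2}.
\label{char}
\end{equation}
This bound is trivial for $|s|>h$, so it holds for all $s$.

Set $\delta\equiv N^{3/5}/h$. Choose a smooth non-increasing function $\chi$ that equals one on $(-\infty,0]$ and zero on $[1,\infty)$. The indicator of $\xi<0$ lies between $\chi(\xi/\delta+1)$ and $\chi(\xi/\delta)$. The integral of either function against $\alpha_j-\beta_j$ is bounded by a constant times $\int ds\,|\widehat{\chi'}(\delta s)|\,|\hat\alpha_j-\hat\beta_j|/|s|$. By Eq.~(\ref{char}), this is $O(1/(\delta h)+N/(\delta h)^2)$. Hence
\begin{equation}
\big|\,\|\Pi_-\Psi_j\|^2-\beta_j(\xi<0)\big|\lesssim N^{-1/5}+\beta_j(|\xi|\le\delta).
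\label{step}
\end{equation}

We now sum over $j$ at fixed $x$. Consecutive intervals of lengths $P_j(x)\le\delta$ tile $[0,p]$. By Eq.~(\ref{phase}), $\varphi_j'/2\pi$ is the midpoint of the $j$th interval minus $q$. Let $\varepsilon(x)$ be the length of $[0,p]\cap[q-\delta,q+\delta]$. Then
\begin{equation}
\Big|\sum_{j:\,\varphi_j'<0}P_j-\min(p,q)\Big|\le\varepsilon,\qquad\sum_{j:\,|\varphi_j'|\le\delta}P_j\le\varepsilon .
\end{equation}
If $q\le2\delta$, we use $\varepsilon\le p$. Otherwise, $\varepsilon\le2\delta$, and $\varepsilon$ vanishes unless $p>q/2$. In both cases $\varepsilon\le4p\sqrt{\delta/q}$. Eq.~(\ref{elem}) and the concavity of the square root give
\begin{equation}
\int dx\,\varepsilon\lesssim\sqrt\delta\sum_j\sqrt{1+\frac{a_j}h}\le N\sqrt{\delta\Big(1+\frac{\cA}{Nh}\Big)}\lesssim\sqrt{N\delta h}=N^{4/5}.
\end{equation}
Combining this with Eqs.~(\ref{wave}), (\ref{disc}), and (\ref{step}) proves Eq.~(\ref{fixed}).

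We also need the dependence on $k$. Eq.~(\ref{SW}) is the distribution of the Robinson--Schensted--Knuth (RSK) shape of $k$ independent letters, where letter $j$ has probability $r_j$ \cite{OW}. One more letter adds one box. This moves one $a_j$ by one and changes $p$ by at most $1/h$ in $L^1$. Hence
\begin{equation}
|R_{k+1}-R_k|\le\frac1h\quad\text{for all }k,\qquad K_k=R_k+O(N^{4/5})\quad\text{for }k\lesssim D .
\label{lip}
\end{equation}

\subsection{Time Evolution}

We now pass from the weighted ensembles to the true distribution of $f$. Fix $\eta>0$, and define $k_f\equiv\lfloor D|f|^2/(1-|f|^2)\rfloor$. We claim that, along every sequence of parameters with $|f_0|\le1-\eta$,
\begin{equation}
\frac1N\Big[\cG\Big(f_0+\frac\zeta{\sqrt D}\Big)-R_{k_{f_0}}\Big]d^2\zeta\longrightarrow0
\label{vague}
\end{equation}
against continuous functions of compact support. It suffices to consider subsequences on which $f_0$ converges and $R_{k_{f_0}}/N$ has a limit $R_\infty$.

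We weight the Haar ensemble by $e^{2\Re\bar\kappa f}$, where
\begin{equation}
\kappa=\frac{(D-2)f_0}{1-|f_0|^2}+\sqrt D\,b
\end{equation}
and $b\in\mathbb C$ is fixed. After averaging over the phase of $f$, this is a mixture of the weighted ensembles with probabilities $\pi_k\propto|\kappa|^{2k}/\big(k!\,\Gamma(D+k)\big)$. They satisfy $k(k+D-1)\pi_k=|\kappa|^2\pi_{k-1}$. Let $k_*\ge0$ solve $k_*(k_*+D-1)=|\kappa|^2$, so that $k_*=k_{f_0}+O(\sqrt D)$. We multiply the recursion by $k-k_*$ and sum over $k$:
\begin{equation}
\sum_k\pi_k(k-k_*)^2(k+k_*+D-1)=|\kappa|^2 .
\end{equation}
Hence $\sum_k\pi_k(k-k_*)^2\lesssim D$. The values $k>k_*+D$ have probability $O(1/D)$ and contribute $O(1)$ to the average of $\cG$. By Eq.~(\ref{lip}), this average is $R_{k_{f_0}}+O(N^{4/5})$.

The Haar density of $f$ is proportional to $(1-|f|^2)^{D-2}$. The weighted density of $\zeta=\sqrt D(f-f_0)$ is therefore proportional to $\gamma_N(\zeta)e^{2\Re\bar b\zeta}$. Here $\gamma_N$ is independent of $b$ and has its maximum $\gamma_N(0)=1$ at the origin. It converges locally uniformly to a Gaussian $\gamma$. The concavity of $\ln(1-|f|^2)+|f|^2$ gives $\gamma_N\le e^{-|\zeta|^2/2}$. We have thus shown that
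\begin{equation}
\int d^2\zeta\,\frac{\cG}N\,\gamma_N\,e^{2\Re\bar b\zeta}\longrightarrow R_\infty\int d^2\zeta\,\gamma\,e^{2\Re\bar b\zeta}
\end{equation}
for every $b$. Since $\cG\ge0$, the continuity theorem for Laplace transforms gives the weak convergence of $(\cG/N)\gamma_Nd^2\zeta$ to $R_\infty\gamma\,d^2\zeta$. This proves Eq.~(\ref{vague}). Because the sequence was arbitrary, we also obtain
\begin{equation}
\int_{|\zeta|\le1}d^2\zeta\,\cG\Big(f_0+\frac\zeta{\sqrt D}\Big)\lesssim N\qquad\text{uniformly in }|f_0|\le1-\eta .
\label{local}
\end{equation}

Next we condition on the energies. The mean and the real $2\times2$ covariance matrix of the points $e^{-iE_lt}$ are polynomials in the real and imaginary parts of $f_1$ and $f_2$, where $f_m\equiv\Tr\,e^{-imHt}/D$. For the semicircle, the covariance is positive definite for $t>0$ and tends to $I/2$ as $t\to\infty$. The GUE is determinantal with a projection kernel \cite{Mehta}, which gives $\mathrm{Var}(f_m)\le1/D$. By Chebyshev's inequality, we can choose $\eta$, depending only on $t_0$, such that the following holds outside an event of probability $O(1/D)$: $|f_1|\le1-2\eta$, and the covariance is at least $\eta I$. The exceptional event contributes $O(1)$ to $\av\cG$.

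Consider any sequence of non-exceptional spectra, and pass to a subsequence on which the covariance converges. We write $c_l=T_l/\sum_mT_m$ with independent exponential variables $T_l$ of mean one. Then
\begin{equation}
\zeta\equiv\sqrt D(f-f_1)=\frac D{\sum_mT_m}\cdot\frac1{\sqrt D}\sum_l(T_l-1)(e^{-iE_lt}-f_1).
\end{equation}
By the central limit theorem, $\zeta$ converges in distribution to a non-degenerate Gaussian with density $Q$. The density $Q_N$ of $\zeta$ is log-concave, because $\zeta$ is an affine image of a uniform point in a simplex. We use Proposition~2 of Ref.~\cite{CS}: if log-concave densities converge weakly to a continuous density $Q\le Ce^{-a_0|\zeta|}$, then $\sup_\zeta e^{a|\zeta|}|Q_N-Q|\to0$ for every $a<a_0$. We take $a=1$.

We split $\int d^2\zeta\,Q_N\,\cG/N$ into three regions. On a large fixed disc, Eq.~(\ref{vague}) applies with $f_0=f_1$. Outside this disc and within $|f|\le1-\eta$, Eq.~(\ref{local}) and the exponential bound on $Q_N$ make the contribution arbitrarily small. The region $|f|>1-\eta$ contributes at most a constant times $Ne^{-\eta\sqrt D/2}$. Hence the conditional average of $\cG$ is $R_{k_{f_1}}+o(N)$. The error is uniform because the sequence was arbitrary.

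Finally, Eq.~(\ref{lip}) gives $|R_{k_{f_1}}-R_{k(t)}|\lesssim1+\sqrt D\,|f_1-\av{f_1}|$, and the right side has mean $O(1)$. This proves (a).

\subsection{Initial Entanglement}

We evaluate $\int\min(p,q)$ through a conformal map. The argument for the shape of its domain is modeled on Ref.~\cite{Biane}. Let $\mu$ be a non-zero finite measure on $[0,\infty)$ with density at most one. In the upper half-plane, we define
\begin{equation}
\cE(z)\equiv\ln z+\int\frac{\mu(da)}{z-a},\qquad\Im\cE(x+ih)=\pi(\bar q-\bar p),
\end{equation}
where $\bar p(x)\equiv\int\mu(da)P(x-a)$ and $\bar q(x)\equiv\int_0^\infty dm\,P(x+m)$. For $x\le0$, we have $\bar p<1/2\le\bar q$. In polar coordinates,
\begin{equation}
\frac{\Im\cE(re^{i\vartheta})}\vartheta=1-\frac{\sin\vartheta}\vartheta\int\frac{r\,\mu(da)}{r^2+a^2-2ar\cos\vartheta}
\end{equation}
has a positive $\vartheta$-derivative on $(0,\pi)$. Hence the region $\Omega$ where $\Im\cE>0$ is connected. The curve $\cC$ where $\Im\cE=0$ lies in the first quadrant and meets each circle $|z|=r$ at most once. On $\cC$, we have $\Re(z\cE')=\partial_\vartheta\Im\cE>0$. Therefore $\cE'\ne0$ there, and the real function $\cE$ increases with $|z|$ along each arc of $\cC$.

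Let $\ell(h)$ be the total increase of $\cE$ along the parts of $\cC$ above the line $\Im z=h$. Each component $(x_1,x_2)$ of the set $\{\bar p>\bar q\}$ is bounded, since $\bar p$ is integrable at infinity and $\bar q$ is not. By the monotonicity in $\vartheta$, these components correspond one-to-one to the arcs above the line, with endpoints $x_1+ih$ and $x_2+ih$. The Cauchy--Riemann equations then give, for almost every $h$,
\begin{equation}
-\pi\frac d{dh}\int dx\,(\bar p-\bar q)_+=\int_{\bar p>\bar q}dx\,\Re\cE'(x+ih)=\ell(h).
\end{equation}
The bound $|\partial_hP|\le P/h$ justifies the differentiation and shows that the integral is locally Lipschitz in $h$. As $h\to0$, we have $\bar q\to0$ for $x>0$, so $\int(\bar p-\bar q)_+$ tends to the mass of $\mu$. Hence
\begin{equation}
\int dx\,\min(\bar p,\bar q)=\frac1\pi\int_0^hdh'\,\ell(h').
\label{layer}
\end{equation}

For the empty diagram, we take $\mu$ to be the Lebesgue measure on $[M-N,M]$. The sums $p,q$ differ from the integrals $\bar p,\bar q$ by factors $e^{O(1/h)}$. We find
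\begin{equation}
e^{\cE(z)}=\frac{z(z-M+N)}{z-M}=M+N+(z-M)+\frac D{z-M}.
\end{equation}
The curve $\cC$ is the semicircle $|z-M|=\sqrt D$. Therefore
\begin{equation}
\ell(h)=\ln\frac{M+N+2\sqrt{D-h^2}}{M+N-2\sqrt{D-h^2}}\qquad(h<\sqrt D),
\end{equation}
and $\ell$ vanishes for $h\ge\sqrt D$. An integration by parts in Eq.~(\ref{layer}) gives Eq.~(\ref{RH}). Hence $R_0=R_{\rm Haar}+O(1)$.

In an RSK tableau, the letters $1,\dots,J$ lie in the first $J$ rows. The mean number of boxes below these rows is therefore at most $k\sum_{j>J}r_j$. Each such box changes $p$ by at most $1/h$ in $L^1$, and the first $J$ rows change it by at most $2J$. We obtain
\begin{equation}
|R_k-R_0|\le2J+\frac kh\sum_{j>J}r_j .
\end{equation}
With (a), this proves Eq.~(\ref{mainb}). Since $r_j\le1/j$, we have $S_0\ge\ln(J+1)\sum_{j>J}r_j$. The choice $J=\lfloor\sqrt N\rfloor$ gives Eq.~(\ref{entropy}) and completes (b).

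Hence the form factor follows the random-state curve in each of the following cases:
\begin{itemize}
\item The Schmidt rank of $\psi_0$ is $o(N)$. This includes the generalized GHZ states of Ref.~\cite{MW}, for any $M$ and any $t\ge t_0$.
\item The ratio $M/N$ is bounded, and $S_0$ grows more slowly than the volume of $A$.
\item The time is late enough that $F(t)\ll\sqrt{N/M}$. The initial state is then arbitrary.
\end{itemize}

\subsection{Level Density}

It remains to prove (c). Let $X=\sqrt{k(t)}\,X_0+\Xi$, where $\Xi$ has independent standard complex Gaussian entries, and let $W=XX^\dagger$. We use the theorem of Dozier and Silverstein \cite{DS}. Under the assumptions of (c), it states that the eigenvalue distribution of $(1-F)W/M$ converges almost surely to a non-random measure $\nu$. Its transform $S(\xi)=\int\nu(dx)/(x-\xi)$ is characterized by
\begin{equation}
S=\int\frac{\nu_0(dr)}{Fr/b-b\,\xi+(1-F)(1-y)},\qquad b\equiv1+(1-F)yS .
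\label{DS}
\end{equation}
By Eq.~(\ref{dec}), we can couple $\psi(t)$, up to a phase, to $\sqrt{(1-F)/D}\,X$ so that their distance tends to zero in probability. The Hoffman--Wielandt inequality for singular values then shows that $\nu$ is also the limiting eigenvalue distribution of $N\rho_A$. Let $\tilde\nu$ be the limit for $W/N$. It is a dilation of $\nu$, which only shifts the modular levels.

The density of $X$ is proportional to $\exp(-\Tr XX^\dagger+2\sqrt{k(t)}\,\Re\Tr X_0^\dagger X)$. After a phase average, the spectrum of $W$ is the mixture of Sec.~\ref{sec:2}, with a Poisson number of boxes of mean $k(t)$. By Eq.~(\ref{lip}), the Poisson average of $R_k$ is $R_{k(t)}+O(1)$.

Let $\mu_N$ be the empirical distribution of $a_j/N$. Its first moment has a bounded mean. Along a subsequence, $\mu_N$ and its first moment therefore converge in distribution. The limit $\mu$ may be random, and its density is at most one because the $a_j$ are distinct integers. After rescaling $x$ and $h$ by $N$, the function $p$ converges to $\bar p$ pointwise with constant mass, and hence in $L^1$. Thus $Ng_A$ tends to the average of Eq.~(\ref{layer}) at $h=\theta/2$. We now show that $\ell$ is fixed by $\tilde\nu$.

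For $s>0$, we have
\begin{equation}
\av{\det(s+W)}_Y=\sum_{l\ge0}e^{-s}\frac{s^l}{l!}\prod_j(l+a_j).
\label{cp}
\end{equation}
To see this, we write $\Delta(x)\prod_i(s+x_i)$ as a Vandermonde determinant with the additional point $-s$. The Andr\'eief identity gives a determinant with rows $\Gamma(a_j)(a_j)_m$ and one row $(-s)^m$, where $m=0,\dots,N$ and $(a)_m$ is the rising factorial. The last row is the Poisson average of $(-l)_m$. For each $l$, the determinant is again of Vandermonde type, which gives Eq.~(\ref{cp}).

The function $\Phi\equiv\ln\det(s+W/N)$ of $\Xi$ has Lipschitz constant $1/\sqrt s$. Gaussian concentration gives $\mathrm{Var}\,\Phi=O(1)$ and $\ln\av{e^\Phi}\le\av\Phi+O(1)$ at fixed $s$. Jensen's inequality from below and Markov's inequality from above show that $\ln\av{e^\Phi}_Y-\av\Phi$ is bounded in probability. We apply Laplace's method to the positive sum in Eq.~(\ref{cp}), with $s$ replaced by $Ns$ and $l=Nm$. The bounded first moments control the logarithms at infinity. Almost surely, we obtain
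\begin{equation}
\int\tilde\nu(dx)\ln(s+x)=\max_{m>0}\Big[m-s-m\ln\frac ms+\int\mu(da)\ln(m+a)\Big]
\end{equation}
for all rational $s>0$, and then for all $s>0$ by continuity. The bracket is strictly concave in $m$. Stationarity in $m$ and differentiation in $s$ give
\begin{equation}
\ln\frac ms=\int\frac{\mu(da)}{m+a},\qquad\frac ms=1+\int\frac{\tilde\nu(dx)}{s+x}.
\end{equation}
We continue these relations from $\xi=-s$ to the upper half-plane:
\begin{equation}
\cE\big(z(\xi)\big)=\ln\xi,\qquad z(\xi)\equiv\xi-1+\int\frac{x\,\tilde\nu(dx)}{x-\xi}.
\label{inv}
\end{equation}

The function $z(\xi)$ maps the upper half-plane into $\Omega$. On the connected set $\Omega$, we have $0<\Im\cE<\pi$, so analytic continuation shows that $z(\xi)$ and $e^{\cE}$ are inverse maps. Let $\tilde\varrho(E)$ be the absolutely continuous density of $E=\ln x$ under $\tilde\nu$. Eq.~(\ref{inv}) gives $\Im z(e^E+i0)=\pi\tilde\varrho(E)$ almost everywhere. If this is positive, the boundary value is a point of $\cC$ at which $\cE=E$. Conversely, every point of $\cC$ is such a boundary value, because $\cE'\ne0$ there. Hence $\cE$ maps $\cC$ one-to-one onto $\{\tilde\varrho>0\}$, up to a null set, and
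\begin{equation}
\ell(h)=\big|\{E:\pi\tilde\varrho(E)>h\}\big| .
\end{equation}
Eq.~(\ref{layer}) becomes $\int dE\,\min(h/\pi,\tilde\varrho)$, which depends on neither $\mu$ nor the subsequence. As $h\to\infty$, the left side of Eq.~(\ref{layer}) tends to one, so $\tilde\varrho$ carries the full mass. The density $\varrho$ is a reflection and a shift of $\tilde\varrho$. Setting $h=\theta/2$ proves (c).

This result also shows that the entanglement term in (b) is necessary. For a maximally entangled $\psi_0$, the limiting singular values of $\sqrt N\,\psi(t)$ lie within $2\sqrt{1-F}$ of $\sqrt F$. At early times $F$ is close to one, and the support of $\varrho$ is short. At fixed $\theta$, Eq.~(\ref{mainc}) then tends to zero as $F\to1$, while $R_{\rm Haar}/N$ stays positive.

\section{Discussion and Conclusion}
\label{sec:4}

We derived the modular spectral form factor of an evolving state on the scale of the plateau. The late-time behavior suggested in Ref.~\cite{MW} separates into two statements. For regions of comparable dimension, the GUE form of the two-level correlations holds at every positive time and for every initial state. Independence of the initial state is a different property, and it is controlled by the survival probability and the initial entanglement entropy. For Haar random states, Eq.~(\ref{exact}) holds at every size, and Eq.~(\ref{RH}) continues the ramp studied in Ref.~\cite{CF} to the plateau. For $M>N$, its initial slope is $\pi^{-1}\ln[(\sqrt M+\sqrt N)/(\sqrt M-\sqrt N)]$.

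Our proof uses the unitary invariance of Eq.~(\ref{H}). It does not cover the model built only from $\sigma_x,\sigma_y,\sigma_z$. For two qubits, that model has a permanent memory. In the magic basis \cite{HW}, the nine matrices $\sigma_j\otimes\sigma_k$ form an orthogonal basis of the real symmetric traceless matrices, and the concurrence is $C=|\psi^T\psi|$. The eigenvectors $o_l$ are uniform on the real unit sphere and are independent of the energies. We have $C(t)=|\sum_l(o_l\cdot\psi_0)^2e^{-2iE_lt}|$. The Riemann--Lebesgue lemma and the fourth moments of the sphere give
\begin{equation}
\lim_{t\to\infty}\av{C(t)^2}=4\av{|o_1\cdot\psi_0|^4}=\frac{2+C(0)^2}6 .
\end{equation}
Hence the loss of memory should be understood as a statement about large systems. A finite-size remnant also occurs for the GUE \cite{VZ}.

Several questions remain. The error in Eq.~(\ref{maina}) has no explicit rate, although Eq.~(\ref{fixed}) has one. For $M/N\to\infty$ and a general initial state, we have the formula in Eq.~(\ref{Rk}), but we have not rewritten it in terms of the level density. We also have not treated local Hamiltonians or the field theories considered in Refs.~\cite{MW,WY}. It would be interesting to find a gravitational counterpart of Eq.~(\ref{wave}), in which the plateau arises because each wave packet has unit norm.

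\end{document}
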